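\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,eucal}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GN}{\mathcal{GN}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{Bimodules over Cartan MASAs, Positivity, and a Short Proof of Mercer's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repairing a 1991 argument of Mercer, Cameron, Pitts and Zarikian proved that
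every $\sigma$-weakly continuous Cartan bimodule isomorphism is the restriction
of a $*$-isomorphism of von Neumann algebras. Their proof passes through a
spectral theorem for Bures-closed bimodules, modular theory, $C^*$-diagonals,
norming algebras and $C^*$-envelopes.

We give a short, self-contained proof which uses none of these. The main step
is a telescoping inequality, which shows that positivity alone forces the given
map to preserve the conditional expectation of every product of groupoid
normalizers. We recover all the conclusions of their theorem, including those
which hold without continuity. No separability is assumed, and the algebras may
be replaced by bimodules.
\end{abstract}

\maketitle

\section{Background and Preliminaries}

\subsection{Background}
Our subject is the following result, known as Mercer's Theorem.

\begin{theorem}[{\cite[Theorems~3.1.6 and~3.1.8]{CPZ}}]\label{Mercer}
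Let $\D_1\subseteq\M_1$ and $\D_2\subseteq\M_2$ be Cartan MASAs in von Neumann
algebras, and let $\A_i$ be $\sigma$-weakly closed algebras with
$\D_i\subseteq\A_i\subseteq\M_i$ and $W^*(\A_i)=\M_i$. Then every
$\sigma$-weakly continuous isometric algebra isomorphism $\theta:\A_1\to\A_2$
with $\theta(\D_1)=\D_2$ is the restriction of a unique $*$-isomorphism
$\overline\theta:\M_1\to\M_2$.
\end{theorem}

Mercer~\cite[Corollary~4.3]{Mercer91} stated this for separable preduals, with
no explicit continuity hypothesis. His argument depended on the Spectral
Theorem for Bimodules of~\cite{MSS}, whose proof was later found to be
incomplete. Cameron, Pitts and Zarikian~\cite{CPZ} supplied a complete proof of
Theorem~\ref{Mercer}. They also showed that, even without continuity, there is a
unique $*$-isomorphism agreeing with $\theta$ on the groupoid normalizers in
$\A_1$, and that it is spatial and a homeomorphism for the Bures topologies.

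There are two difficulties. The first is to show that the groupoid normalizers
in $\A_i$ generate $\M_i$. In~\cite{CPZ} this follows from a spectral theorem
for Bures-closed bimodules and an extension of a theorem of Aoi~\cite{Aoi}.
These in turn need a MASA in the standard representation, the modular
automorphism group, and Takesaki's theorem on conditional expectations. The
second difficulty is to show that $\theta$ respects the relations among
normalizers \emph{and their adjoints}. For this, \cite{CPZ} constructs
$C^*$-diagonals and applies a theorem of Pitts~\cite[Theorem~2.16]{Pitts}, which
rests on norming algebras~\cite{PSS} and the computation of $C^*$-envelopes
in~\cite{DP}. The later version for crossed products, due to Cameron and
Smith~\cite{CS}, follows the same plan.

Here we deal with both difficulties directly. For the first
(Theorem~\ref{generate}), there is no need to describe the intermediate von
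Neumann algebras. It is enough to show that one of them contains every unitary
normalizer, and this is an orthogonality argument in a GNS space. For the second
(Proposition~\ref{moments}), we note that although a product $v_n\cdots v_1$ of
groupoid normalizers from $\A_1\cup\A_1^*$ need not lie in $\A_1+\A_1^*$, it is
controlled by the positive operators
\[
  \sum_{j=1}^n (v_jd_{j-1}-d_j)^*(v_jd_{j-1}-d_j),\qquad d_0,\dots,d_n\in\D_1,
\]
which do. On $\A_1+\A_1^*$, the map $\theta$ has a positive extension. Thus no
matrix norms are needed. The full result of~\cite{CPZ} is contained in
Theorems~\ref{main} and~\ref{mainweak}, which we formulate for bimodules, as is
done for crossed products in~\cite{CS}.

Several ingredients come from earlier work, and we reprove them for
completeness. Lemma~\ref{coeff} combines the diagonal process of von Neumann
(see~\cite{KS}) with the Fourier coefficients used in~\cite{Mercer90}
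and~\cite[Proposition~1.3.4 and Lemma~2.3.1]{CPZ}. Lemma~\ref{cut} is a standard
fact about partial automorphisms. Lemma~\ref{positive} is due to
Arveson~\cite{Arveson}, Lemma~\ref{preserve} is essentially
\cite[Lemma~3.1.3]{CPZ}, and the proof of Theorem~\ref{mainweak} uses the idea
of \cite[Lemma~3.1.7]{CPZ}. Using a cyclic element to avoid matrix norms is an
idea from Smith~\cite[Theorem~2.1]{Smith}, and the role of cycles in the study
of isometric automorphisms appears in Davidson and Power~\cite{DavP}. What we
believe to be new are the proofs of Theorem~\ref{generate} and
Proposition~\ref{moments}.

\subsection{Notation and Conventions}

A \emph{Cartan pair} $(\M,\D)$ consists of a von Neumann algebra $\M$ and a MASA
$\D\subseteq\M$ with two properties: there is a faithful normal conditional
expectation $E:\M\to\D$, and the \emph{unitary normalizers} (unitaries $u\in\M$
with $u\D u^*=\D$) have $\sigma$-weakly dense span. In Sections~1 and~2,
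$(\M,\D)$ is a fixed Cartan pair.

We write $\GN(\M,\D)$ for the set of \emph{groupoid normalizers}, that is,
partial isometries $v\in\M$ with $v\D v^*\cup v^*\D v\subseteq\D$. This set is
closed under products and adjoints. For $v\in\GN(\M,\D)$ and $d\in\D$,
\begin{equation}\label{move}
  vd=(vdv^*)v\quad\text{and}\quad dv=v(v^*dv);
  \qquad\text{in particular, } v\D=\D v.
\end{equation}
If $\cS\subseteq\M$ is a $\sigma$-weakly closed $\D$-bimodule, $\cS^0$ denotes
the norm-closed span of $\cS\cap\GN(\M,\D)$. The \emph{Bures topology} on $\M$ is
given by the seminorms $x\mapsto\omega(E(x^*x))^{1/2}$, where
$\omega\in(\D_*)^+$. For a projection $p$ we put $p^\perp=I-p$.

We use only basic facts about von Neumann algebras
(see~\cite[Chapters~II and~III]{Tak}). Among them are these: a $\sigma$-weakly
closed ideal of $\D$ has the form $q\D$ for a projection $q\in\D$;
$*$-isomorphisms and GNS representations of normal states are normal; and a
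normal $*$-homomorphism has $\sigma$-weakly closed range.

\subsection{Normalizers in Bimodules}

For a unitary normalizer $u$ and $x\in\M$, put
\[
  \Phi_u(x):=uE(u^*x).
\]

\begin{lemma}\label{coeff}
Let $\cS\subseteq\M$ be a $\sigma$-weakly closed $\D$-bimodule and let $x\in\M$.
\begin{enumerate}
\item Let $F$ range over the finite partitions of $I$ into projections of $\D$,
directed by refinement. For every unitary normalizer $u$,
\[
  \Phi_u(x)=\lim_F\sum_{p\in F}(upu^*)\,x\,p\qquad\text{($\sigma$-weakly)}.
\]
In particular, $\Phi_u(\cS)\subseteq\cS\cap u\D$.
\item For $v\in\GN(\M,\D)$, there is a projection $q\in\D$ with
$\cS\cap v\D=vq\D\subseteq\cS^0$.
\item If $\Phi_u(x)=0$ for every unitary normalizer $u$, then $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The net $\sum_{p\in F}pu^*xp$ is bounded, and it eventually commutes with
any given projection of $\D$. So each $\sigma$-weak cluster point $z$ lies in
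$\D'\cap\M=\D$. Every term has expectation $E(u^*x)$, whence $z=E(z)=E(u^*x)$.
By compactness, the net converges to $E(u^*x)$. Now multiply by $u$.

(b) The set $\{d\in\D: vd\in\cS\}$ is a $\sigma$-weakly closed ideal, say $q\D$.
The space $vq\D$ is spanned by the groupoid normalizers $vqh\in\cS$, where
$h\in\D$ is unitary.

(c) We have $E(y^*x)=0$ when $y$ is a unitary normalizer, hence for all $y\in\M$.
Take $y=x$.
\end{proof}

\subsection{Cutting Down Normalizers}

\begin{lemma}\label{cut}
Given $w_0,\dots,w_n\in\GN(\M,\D)$ and a non-zero projection $p\in\D$, there is a
non-zero projection $q\leq p$ in $\D$ such that $qw_jq\in\D$ for every $j$.
\end{lemma}

\begin{proof}
The conclusion passes to subprojections of $q$, so it suffices to treat a single
$w$. If $wp\in\D$, take $q=p$. Otherwise $wp$ fails to commute with some
projection of $\D$, so there is a projection $e\in\D$ with
$z:=e^\perp wpe\neq0$. Put $q:=z^*z=(w^*e^\perp w)pe$. Then $0\neq q\leq pe$, and
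$wq=z$ by~\eqref{move}. Hence $qwq=qz=0$.
\end{proof}

\begin{lemma}\label{cyclic}
Given $w_0,\dots,w_n\in\GN(\M,\D)$ and a non-zero projection $p\in\D$, there are
a non-zero projection $q\leq p$ in $\D$ and an element $x\in\M$ such that
$w_jq\in\D x$ for every $j$.
\end{lemma}

\begin{proof}
Choose $q$ by applying Lemma~\ref{cut} to all the products $w_i^*w_j$. The
groupoid normalizers $y_j:=w_jq$ then satisfy $y_i^*y_j\in\D$. Choose pairwise
orthogonal projections $f_i\leq y_iy_i^*$ in $\D$ whose sum is
$\bigvee_i y_iy_i^*$, and let $x:=\sum_i f_iy_i$. By~\eqref{move},
\[
  f_iy_j=f_iy_i(y_i^*y_j)\in f_iy_i\D=\D f_iy_i=\D f_ix\subseteq\D x.
\]
Summing over $i$ gives $y_j\in\D x$.
\end{proof}

\section{A Generation Theorem for Bimodules}
\stepcounter{subsection}

This section settles the first of the two difficulties.

\begin{theorem}[cf.\ {\cite[Proposition~3.1.4(c)]{CPZ}}]\label{generate}
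Let $\A$ be a $\sigma$-weakly closed $\D$-bimodule with $\D\subseteq\A\subseteq\M$
and $W^*(\A)=\M$. Then $W^*(\A^0)=\M$.
\end{theorem}

\begin{proof}
Put $\N:=W^*(\A^0)$. Then $\D\subseteq\N$. The span of $\N\cap\GN(\M,\D)$ is a
unital $*$-algebra which generates $\N$, so it is $\sigma$-weakly dense in $\N$.
Throughout the proof, $u$ denotes a unitary normalizer.

\smallskip
\textit{Step 1: If $a\in\A\cup\A^*$ and $w\in\N\cap\GN(\M,\D)$, then
$\Phi_u(aw)\in\N$.}
Let $\cS$ be one of $\A$, $\A^*$ which contains $a$. By Lemma~\ref{coeff}(a),
\[
  b:=\Phi_u(aw)w^*=\lim_F\sum_{p\in F}(upu^*)\,a\,(wpw^*)\in\cS.
\]
Also $b\in u\D w^*=uw^*\D$, so $b\in\cS^0\subseteq\N$ by Lemma~\ref{coeff}(b).
Since $w^*w\in\D$, we get $\Phi_u(aw)=\Phi_u(aw)w^*w=bw\in\N$.

\smallskip
Now let $\omega$ be any normal state on $\D$, and let $(\pi,\fH,\eta)$ be the GNS
representation of $\omega\circ E$. The canonical map $\eta:\M\to\fH$ is
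continuous from the $\sigma$-weak topology to the weak topology. Therefore the
vectors $\eta(u)$ are total in $\fH$, and the vectors $\eta(w)$, with $w$ as in
Step~1, are total in $\overline{\eta(\N)}$.

\smallskip
\textit{Step 2: $\eta(\N)$ is dense in $\fH$.}
Let $P_u$ and $Q$ be the projections onto $\overline{\eta(u\D)}$ and
$\eta(\N)^\perp$. For $x\in\M$ and $d\in\D$ we have
$E((ud)^*(x-\Phi_u(x)))=0$, so $P_u\eta(x)=\eta(\Phi_u(x))$. As
$\Phi_u(\N)\subseteq\N$, the projection $P_u$ commutes with $Q$. For $a$ and $w$
as in Step~1, it follows that
\[
  P_uQ\eta(aw)=Q\eta(\Phi_u(aw))=0\quad\text{for every }u,
\]
and hence $Q\eta(aw)=0$. Thus $\overline{\eta(\N)}$ reduces $\pi(\A)$. Since
$W^*(\A)=\M$, it reduces $\pi(\M)$. It also contains the cyclic vector
$\eta(I)$, so it equals $\fH$.

\smallskip
\textit{Step 3: Every $u$ belongs to $\N$.}
By Lemma~\ref{coeff}, there is a projection $q\in\D$, independent of $\omega$,
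with $\Phi_u(\N)\subseteq\N\cap u\D=uq\D$. Then
$E((uq^\perp)^*x)=q^\perp E(u^*x)=0$ for all $x\in\N$, so $\eta(uq^\perp)$ is
orthogonal to $\eta(\N)$. By Step~2,
$\omega(q^\perp)=\norm{\eta(uq^\perp)}^2=0$. As $\omega$ was arbitrary, $q=I$ and
$u\in\N$.

The unitary normalizers generate $\M$, so $\N=\M$.
\end{proof}

\section{The Extension Theorem}
\stepcounter{subsection}

We now prove Mercer's Theorem. The following setting includes that of
Theorem~\ref{Mercer}, but makes no continuity assumption.

\begin{definition}
For $i=1,2$, let $(\M_i,\D_i)$ be a Cartan pair with expectation $E_i$, and let
$\A_i$ be a $\sigma$-weakly closed $\D_i$-bimodule with
$\D_i\subseteq\A_i\subseteq\M_i$ and $W^*(\A_i)=\M_i$. A \emph{Cartan bimodule
isomorphism} is a surjective linear isometry $\theta:\A_1\to\A_2$ such that
$\theta(\D_1)=\D_2$ and
\[
  \theta(da)=\theta(d)\theta(a),\quad \theta(ad)=\theta(a)\theta(d)
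  \qquad(a\in\A_1,\ d\in\D_1).
\]
\end{definition}

Fix such a map $\theta$. Its restriction to $\D_1$ is an algebra isomorphism of
abelian $C^*$-algebras, hence a $*$-isomorphism. We use it to identify $\D_1$ and
$\D_2$ with a single algebra $\D$. Then $\theta$ is a $\D$-bimodule map which
fixes $\D$ pointwise.

\begin{lemma}\label{positive}
The formula $a+b^*\mapsto\theta(a)+\theta(b)^*$ $(a,b\in\A_1)$ defines a
positive, $*$-preserving $\D$-bimodule map of $\A_1+\A_1^*$ into $\M_2$.
\end{lemma}

\begin{proof}
Let $\rho$ be a state on $\M_2$. The functional $\rho\circ\theta$ is unital and
contractive, so by the Hahn--Banach theorem it extends to a state $\tau$ on
$\M_1$. Then $\rho(\theta(a)+\theta(b)^*)=\tau(a+b^*)$. Since $\rho$ is
arbitrary, the map is well defined and positive. The other properties are
immediate.
\end{proof}

We denote this extension by $\theta$ as well, and we put
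$\G_i:=\A_i\cap\GN(\M_i,\D)$.

\begin{lemma}\label{preserve}
We have $\theta(\G_1)=\G_2$, and $\theta(v)^*\theta(v)=v^*v$ for every
$v\in\G_1\cup\G_1^*$.
\end{lemma}

\begin{proof}
Let $v\in\G_1\cup\G_1^*$ and $t:=\theta(v)$. By~\eqref{move}, $td=(vdv^*)t$ for
all $d\in\D$, and taking adjoints gives $dt^*=t^*(vdv^*)$ for all $d\in\D$. So
for $c,d\in\D$,
\[
  (t^*ct)d=t^*c(vdv^*)t=t^*(vdv^*)ct=d(t^*ct).
\]
Since $\D$ is a MASA in $\M_2$, $t^*\D t\subseteq\D$. Replacing $v$ by $v^*$ gives
$t\D t^*\subseteq\D$.

As $\theta$ is isometric on $\A_1$ and on $\A_1^*$, every projection $p\in\D$
satisfies
\[
  \norm{t^*tp}=\norm{tp}^2=\norm{vp}^2=\norm{v^*vp}.
\]
A positive element $h\in\D$ is determined by the numbers $\norm{hp}$, because its
spectral projection for $[0,s]$ is the largest projection $p\in\D$ with
$\norm{hp}\leq s$. Hence $t^*t=v^*v$, and $t$ is a groupoid normalizer. This
gives $\theta(\G_1)\subseteq\G_2$, and the same argument for $\theta^{-1}$ gives
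equality.
\end{proof}

The next result is the main step.

\begin{proposition}\label{moments}
For all $v_1,\dots,v_n\in\G_1\cup\G_1^*$,
\[
  E_1(v_n\cdots v_1)=E_2(\theta(v_n)\cdots\theta(v_1)).
\]
\end{proposition}

\begin{proof}
Put $w:=v_n\cdots v_1\in\M_1$. In $\M_2$, consider the groupoid normalizers
$w_0:=I$ and $w_j:=\theta(v_j)\cdots\theta(v_1)$. Suppose that
$E_1(w)-E_2(w_n)\neq0$, and let $p\in\D$ be its support projection. Apply
Lemma~\ref{cut} in $\M_1$ and then Lemma~\ref{cyclic} in $\M_2$. We obtain a
non-zero projection $q\leq p$ in $\D$, an element $x\in\M_2$, and
$d_0,\dots,d_n\in\D$ such that
\[
  qwq\in\D\quad\text{and}\quad w_jq=d_jx\quad(0\leq j\leq n).
\]
Since $d_0x=q$, we may replace $d_0$ by $qd_0$, and so assume that $d_0=qd_0$.

For $1\leq j\leq n$, let $b_j:=v_jd_{j-1}-d_j$. Then
\[
  b_j^*b_j=d_{j-1}^*(v_j^*v_j)d_{j-1}+d_j^*d_j-d_j^*v_jd_{j-1}-d_{j-1}^*v_j^*d_j
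  \in\A_1+\A_1^*.
\]
By Lemma~\ref{preserve} and the choice of the $d_j$,
\begin{equation}\label{kill}
  \theta(b_j^*b_j)=\theta(b_j)^*\theta(b_j)\quad\text{and}\quad
  \theta(b_j)x=\theta(v_j)w_{j-1}q-w_jq=0.
\end{equation}

Now consider the telescoping sum in $\M_1$ (an empty product is $I$)
\[
  c:=\sum_{j=1}^n qv_n\cdots v_{j+1}b_j=q(wd_0-d_n)=(qwq)d_0-qd_n.
\]
The last expression shows that $c\in\D$. The first shows that
$\norm{c\xi}\leq\sum_j\norm{b_j\xi}$ for every vector $\xi$, so
$c^*c\leq n\sum_j b_j^*b_j$. Since $\theta$ is positive and fixes $\D$,
\eqref{kill} gives, in $\M_2$,
\[
  x^*c^*cx\leq n\sum_{j=1}^n x^*\theta(b_j)^*\theta(b_j)x=0.
\]
Therefore $0=cx=(qwq)d_0x-qd_nx=qwq-qw_nq$. Thus $qwq$ and $qw_nq$ are the same
element of $\D$, and so $qE_1(w)=qE_2(w_n)$. This contradicts $0\neq q\leq p$.
\end{proof}

We can now construct the extension. In the statement, $\D_1$ and $\D_2$ are not
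identified.

\begin{theorem}\label{main}
Let $\theta:\A_1\to\A_2$ be a Cartan bimodule isomorphism. Exactly one
$*$-isomorphism $\overline\theta:\M_1\to\M_2$ agrees with $\theta$ on $\A_1^0$. It
satisfies $E_2\circ\overline\theta=\theta\circ E_1$, and the following hold.
\begin{enumerate}
\item The map $\theta|_{\A_1^0}$ is a homeomorphism of $\A_1^0$ onto $\A_2^0$ for
the Bures topologies.
\item Let $\omega_1$ be a faithful normal semifinite weight on $\D_1$. Put
$\omega_2=\omega_1\circ(\theta|_{\D_1})^{-1}$ and $\phi_i=\omega_i\circ E_i$, and
let $(\pi_i,\fH_i,\eta_i)$ be the semi-cyclic (GNS) representation of $\phi_i$.
Then some unitary $U:\fH_1\to\fH_2$ satisfies
$U\pi_1(x)=\pi_2(\overline\theta(x))U$ for all $x\in\M_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $\D_1$ with $\D_2$ as before. Let $\B\subseteq\M_1\oplus\M_2$ be the von
Neumann algebra generated by $\{v\oplus\theta(v):v\in\G_1\}$, and let
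$\rho_i:\B\to\M_i$ be the coordinate maps. By Proposition~\ref{moments}, the
normal maps $E_1\circ\rho_1$ and $E_2\circ\rho_2$ agree on all words in the
generators and their adjoints. Hence they agree on $\B$.

Since $E_i$ is faithful, $\ker\rho_i=\{z\in\B:E_i(\rho_i(z^*z))=0\}$. So
$\ker\rho_1=\ker\rho_2$. These kernels intersect trivially, so both are zero. The
range of $\rho_i$ is a von Neumann algebra which contains $\G_i$ by
Lemma~\ref{preserve}, and therefore equals $\M_i$ by Theorem~\ref{generate}. Thus
\[
  \overline\theta:=\rho_2\circ\rho_1^{-1}
\]
is a $*$-isomorphism of $\M_1$ onto $\M_2$ with $E_2\circ\overline\theta=E_1$. It
agrees with $\theta$ on $\G_1$, hence on $\A_1^0$. It is unique because
$*$-isomorphisms are normal and $W^*(\A_1^0)=\M_1$.

Because $E_2\circ\overline\theta=E_1$, the map $\overline\theta$ matches the
Bures seminorms of $\M_1$ with those of $\M_2$. Lemma~\ref{preserve} gives
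$\theta(\A_1^0)=\A_2^0$, and (a) follows. For the same reason,
$\phi_2\circ\overline\theta=\phi_1$. So
$\eta_1(y)\mapsto\eta_2(\overline\theta(y))$, defined when
$\phi_1(y^*y)<\infty$, is an isometry with dense domain and dense range. It
intertwines $\pi_1(x)$ and $\pi_2(\overline\theta(x))$, so its closure is the
unitary required in (b).
\end{proof}

It remains to pass from $\A_1^0$ to $\A_1$. This completes the proof of
Theorem~\ref{Mercer}.

\begin{theorem}\label{mainweak}
If the map $\theta$ in Theorem~\ref{main} is $\sigma$-weakly continuous, then
$\overline\theta|_{\A_1}=\theta$.
\end{theorem}

\begin{proof}
The map $\alpha:=\overline\theta^{\,-1}\circ\theta:\A_1\to\M_1$ is a
$\sigma$-weakly continuous $\D_1$-bimodule map which fixes $\A_1^0$ pointwise.
Let $a\in\A_1$, and let $u\in\M_1$ be a unitary normalizer. The limit formula of
Lemma~\ref{coeff}(a) gives $\Phi_u(\alpha(a))=\alpha(\Phi_u(a))$. By parts (a)
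and (b) of that lemma, $\Phi_u(a)\in\A_1^0$, so $\alpha(\Phi_u(a))=\Phi_u(a)$.
Hence $\Phi_u(\alpha(a)-a)=0$ for every $u$, and $\alpha(a)=a$ by
Lemma~\ref{coeff}(c).
\end{proof}

\begin{remark}
The $\sigma$-weak continuity of $\theta$ was used only to commute $\alpha$ with
the maps $\Phi_u$. Whether this hypothesis can be omitted was left open
in~\cite[Remark~3.1.9]{CPZ}, and we do not settle that question.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aoi} H.~Aoi, \emph{A construction of equivalence subrelations for
intermediate subalgebras}, J. Math. Soc. Japan \textbf{55} (2003), 713--725.

\bibitem{Arveson} W.~B. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math.
\textbf{123} (1969), 141--224.

\bibitem{CPZ} J.~Cameron, D.~R. Pitts and V.~Zarikian, \emph{Bimodules over Cartan
MASAs in von Neumann algebras, norming algebras, and Mercer's Theorem}, New York
J. Math. \textbf{19} (2013), 455--486; arXiv:1202.6408.

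\bibitem{CS} J.~Cameron and R.~R. Smith, \emph{Intermediate subalgebras and
bimodules for crossed products of general von Neumann algebras},
arXiv:1606.02327 (2016).

\bibitem{DavP} K.~R. Davidson and S.~C. Power, \emph{Isometric automorphisms and
homology for non-self-adjoint operator algebras}, Quart. J. Math. Oxford Ser. (2)
\textbf{42} (1991), 271--292.

\bibitem{DP} A.~P. Donsig and D.~R. Pitts, \emph{Coordinate systems and bounded
isomorphisms}, J. Operator Theory \textbf{59} (2008), 359--416.

\bibitem{KS} R.~V. Kadison and I.~M. Singer, \emph{Extensions of pure states},
Amer. J. Math. \textbf{81} (1959), 383--400.

\bibitem{Mercer90} R.~Mercer, \emph{Bimodules over Cartan subalgebras}, Rocky
Mountain J. Math. \textbf{20} (1990), 487--502.

\bibitem{Mercer91} R.~Mercer, \emph{Isometric isomorphisms of Cartan bimodule
algebras}, J. Funct. Anal. \textbf{101} (1991), 10--24.

\bibitem{MSS} P.~S. Muhly, K.-S. Saito and B.~Solel, \emph{Coordinates for
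triangular operator algebras}, Ann. of Math. (2) \textbf{127} (1988), 245--278.

\bibitem{Pitts} D.~R. Pitts, \emph{Norming algebras and automatic complete
boundedness of isomorphisms of operator algebras}, Proc. Amer. Math. Soc.
\textbf{136} (2008), 1757--1768.

\bibitem{PSS} F.~Pop, A.~M. Sinclair and R.~R. Smith, \emph{Norming
$C^*$-algebras by $C^*$-subalgebras}, J. Funct. Anal. \textbf{175} (2000),
168--196.

\bibitem{Smith} R.~R. Smith, \emph{Completely bounded module maps and the
Haagerup tensor product}, J. Funct. Anal. \textbf{102} (1991), 156--175.

\bibitem{Tak} M.~Takesaki, \emph{Theory of Operator Algebras I}, Springer-Verlag,
New York, 1979.

\end{thebibliography}

\end{document}
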